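\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\sL}{\mathcal L}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lr}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Cutkosky rules and the Landau fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the variation of a renormalized massive Feynman amplitude around every real point of momentum space, however degenerate. It is an alternating sum of cut amplitudes over the cones of a polyhedral fan. The formula extends to massless edges under a causality condition, which cannot be dropped.
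\end{abstract}
\maketitle

\section{Introduction and results}
\subsection{Introduction}
Cutkosky's rule \cite{Cu} gives the variation of a Feynman amplitude around a threshold. Each propagator taking part in the pinch is replaced by $-2\pi i$ times the delta function of its mass shell. Mathematical treatments of the rule go back to Pham \cite{Ph} and rest on the Picard--Lefschetz formula for a simple pinch.

Bloch and Kreimer \cite{BK} showed that the vanishing sphere is real at a non-degenerate physical singularity with positive masses, and deduced the rule there. When loops remain uncut, their proof assumes a renormalization compatible with Thom's isotopy lemma. They also leave the strata at infinity unanalysed. M\"uhlbauer \cite{Mu} treated infinity for massive one-loop graphs. Hannesdottir, McLeod, Schwartz and Vergu \cite{HMSV} obtained sequential discontinuities of convergent integrals with generic masses, and Berghoff and Panzer \cite{BP} developed the relative theory of simple pinches. In $S$-matrix theory, discontinuity formulas around a single Landau surface were derived from unitarity and postulated analyticity \cite{BOP,CoS,KS}.

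A given field theory does not have generic masses. The same particle runs along many edges, so thresholds coincide. A self-energy insertion puts two edges on shell at once. A massless edge makes the pinch singular or non-isolated. In such cases a single cut need not give the variation, as a string of bubbles already shows (cf.\ \cite{BHMSV}).

We replace vanishing cycles by an argument in position space. A solution of the Landau equations is a configuration $u$ of the vertices in space-time \cite{CN}. Near the ray through $u$, causality identifies the Fourier transform of the amplitude with that of a cut amplitude. The two therefore have the same singularity in the codirection $u$. What remains is to find the combination of cuts in which all singularities with a positive Landau parameter cancel. This turns out to be a question about the faces of a convex cone.

Several ingredients are borrowed. The identity in position space underlies Veltman's largest time equation \cite{Ve}. Its use to locate singularities in momentum space is due to Epstein, Glaser and Stora \cite{EGS}; for the microlocal view of the Landau equations see also \cite{ChS,SMJO}. Coster and Stapp \cite{CoS} computed discontinuities by exhibiting a function that continues with the opposite $i0$. The convexity of physical thresholds is known from \cite{Ph,ChS}; a different link with convex geometry appears in \cite{Ka}. The product of cuts that we use is the Tits product, whose role in causal perturbation theory is explained in \cite{No}.

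\subsection{Results}
Let $I$ be the renormalized amplitude of a connected graph, and let $p$ be any real point in the space of external momenta. Suppose first that all masses are positive. The positive solutions of the Landau equations at $p$ form a polyhedral fan. Its cones are indexed by certain oriented cuts $\kappa$, which we call active. Let $d(\kappa)$ be the dimension of the cone and $I^\kappa$ the cut amplitude. Our main result, Theorem \ref{main}, is
\begin{equation}\label{formula}
\Var I=\sum_{\kappa\neq0\ \mathrm{active}}(-1)^{d(\kappa)-1}\,I^\kappa .
\end{equation}
The number of loops, the numerators, the ultraviolet divergences and the renormalization scheme are arbitrary. Nothing is assumed about the pinch, about other thresholds through $p$, or about infinity. In more detail:
\begin{itemize}
\item Outside a set of codimension two the fan is at most one ray, and \eqref{formula} is Cutkosky's formula. This gives the formula of \cite{BK} without the hypotheses on renormalization and isotopy (Corollary \ref{simple}).
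\item Formula \eqref{formula} also holds on the remaining set, which contains the thresholds of graphs with repeated propagators.
\item Masses may vanish, provided no Landau solution at $p$ stretches an edge over a spacelike interval. Soft and collinear pinches are allowed. Without this proviso the rule fails for a two-loop graph (Proposition \ref{fail}).
\item For positive masses, the variation of a cut amplitude around a threshold that cuts further edges is again a cut amplitude, or zero (Corollary \ref{iterate}).
\end{itemize}
Alternating sums of cuts are familiar from unitarity \cite{CoS,HM}. To our knowledge the formula \eqref{formula} at an arbitrary point, with signs given by the Landau fan, and the massless statements are new. Like Cutkosky's theorem in \cite{BK}, they concern real external momenta. We do not treat complex singularities or dispersion relations.

\section{Graphs and oriented cuts}
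\subsection{Momenta and masses}
Let $\M=\R^D$, $D\ge2$, with the metric of signature $(+,-,\dots,-)$. A \emph{frame} is a future timelike vector $n\in\M$. The symbol $|\cdot|$ denotes an auxiliary Euclidean norm.

Let $\Gamma$ be a connected graph with vertex set $V$ and edge set $E$. Self-loops only contribute constant factors and are omitted. Each edge has a reference orientation from $e^-$ to $e^+$, a mass $m_e\ge0$ and a polynomial numerator $N_e(q_e)$. General numerators follow by linearity. If some mass vanishes we assume $D\ge3$. Put
\[
\ell_e=q_e^2-m_e^2,\qquad S_e^\pm=\{q_e\in\M:\ \ell_e=0,\ \pm q_e^0\ge0\}.
\]

As in \cite{BK}, every vertex carries an external momentum. Vertices without one are discussed in Remark \ref{internal}. The spaces
\[
P=\Big\{p\in\M^V:\sum_v p_v=0\Big\},\qquad X=\M^V/\M
\]
of momenta and of positions are dual under $\lr px=\sum_v p_v\cdot x_v$. We write $x_e=x_{e^+}-x_{e^-}$ and define the surjection $\partial:\M^E\to P$ by
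\[
\lr{\partial q}x=\sum_e q_e\cdot x_e .
\]
A connected subgraph $\gamma$ has its own spaces $P_\gamma\subseteq P$ and $X_\gamma$.

\subsection{Oriented cuts}
An \emph{oriented cut} is a vector $\kappa\in\{0,+1,-1\}^E$ of the form $\kappa_e=\sgn(h_{e^+}-h_{e^-})$ for some height function $h:V\to\R$. Its cut edges are $E_\kappa=\{e:\kappa_e\ne0\}$. Its \emph{blocks} are the components of $\Gamma-E_\kappa$. They are induced subgraphs, since $h$ is constant on each. Shrinking the blocks gives the reduced graph, which $\kappa$ orients without cycles.

We write $\kappa\le\rho$ if $\kappa_e\in\{0,\rho_e\}$ for all $e$. The associative product $\kappa\tau$ is defined by
\[
(\kappa\tau)_e=\kappa_e\ \text{ if }\kappa_e\neq0,\qquad (\kappa\tau)_e=\tau_e\ \text{ if }\kappa_e=0 .
\]
It is the oriented cut with height function $h_\kappa+\varepsilon h_\tau$ for small $\varepsilon>0$.

A point $x\in X$ and a frame $n$ give the oriented cut $\sg_n(x)$ with entries $\sgn(n\cdot x_e)$. We call $n$ \emph{generic} for $x$ if $n\cdot x_e\ne0$ whenever $x_e\ne0$. Generic frames always exist.

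The \emph{phase space} of $\kappa$ over $p$ is
\[
Q_\kappa(p)=\{q\in\M^E:\ \partial q=p,\ \ q_e\in S_e^{\kappa_e}\text{ for }e\in E_\kappa\}.
\]
Note that $Q_\rho(p)\subseteq Q_\kappa(p)$ if $\kappa\le\rho$.

\section{Feynman rules}
\subsection{Feynman rules for cut graphs}
Let
\[
d\mu_e^\pm=-2\pi i\,N_e(q_e)\,\delta^\pm(\ell_e)\,d^Dq_e .
\]
This is a measure of polynomial growth supported on $S_e^\pm$. Suppose we are given a tempered distribution $I_\gamma$ on $P_\gamma$ for each connected induced subgraph $\gamma$, with $I_\gamma=1$ for a single vertex.

Let $\kappa$ have blocks $\gamma_1,\dots,\gamma_k$. Put $P^\kappa=\bigoplus_iP_{\gamma_i}$, which is the image of $\M^{E-E_\kappa}$ under $\partial$. The \emph{cut amplitude} $I^\kappa=I_\Gamma^\kappa$ is defined on Schwartz functions $\varphi$ by
\begin{equation}\label{cutdef}
I^\kappa[\varphi]=\int\Big(\bigotimes_iI_{\gamma_i}\Big)\big[\varphi(\,\cdot+\partial q)\big]\prod_{e\in E_\kappa}d\mu_e^{\kappa_e}(q_e),
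\end{equation}
where $q$ runs over $\M^{E_\kappa}$. In the usual notation this reads
\[
I^\kappa(p)=(-2\pi i)^{\#E_\kappa}\int\prod_iI_{\gamma_i}\prod_{e\in E_\kappa}N_e\,\delta^{\kappa_e}(\ell_e),
\]
integrated over the loop momenta of the reduced graph. For the empty cut we get $I^0=I_\Gamma=:I$.

\begin{lem}\label{proper}
The integral \eqref{cutdef} converges absolutely and defines a tempered distribution. The linear map $\pi(p',q)=p'+\partial q$ is proper on $P^\kappa\times\prod_{e\in E_\kappa} S_e^{\kappa_e}$, and $\supp I^\kappa\subseteq\{p:Q_\kappa(p)\ne\emptyset\}$.
\end{lem}
\begin{proof}
Let $h$ be a height function for $\kappa$. It is constant on blocks, so on the set in question
\[
\sum_vh_v\,(p'+\partial q)_v^0=\sum_{e\in E_\kappa}|h_{e^+}-h_{e^-}|\,|q_e^0|\ \ge\ C^{-1}|q|
\]
for some $C>0$. Hence $|p'|+|q|\le C'|\pi(p',q)|$. This gives properness and the statement on supports. It also shows that every Schwartz seminorm of $\varphi(\cdot+\partial q)$ on $P^\kappa$ decreases rapidly in $q$, with bounds given by seminorms of $\varphi$. Convergence and temperedness follow.
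\end{proof}

\subsection{Renormalized Feynman rules}
Write $\widehat A(x)=A[e^{-i\lr{\cdot}{x}}]$ for the Fourier transform. Formally, the Feynman integral of $\gamma$ is
\[
I_\gamma(p)=\int_{\partial q=p}\prod_e\frac{N_e}{\ell_e+i0},\qquad\text{so that}\qquad \widehat I_\gamma(x)=\prod_e\Delta_e(x_e),
\]
where $\Delta_e$ is the transform of $N_e/(\ell_e+i0)$. By the residue theorem, $\Delta_e$ equals the transform of $\mu_e^\pm$ where $\pm n\cdot x_e>0$. A renormalization has to preserve the resulting factorization.

\begin{defn}\label{ren}
The $I_\gamma$ are \emph{renormalized amplitudes} if the following holds for each connected induced subgraph $\gamma$, each partition $V_0\amalg V_1$ of its vertices, and each frame $n$. Let $\tau$ be the oriented cut of $\gamma$ with height $j$ on $V_j$. Then $\widehat I_\gamma=\widehat I_\gamma^{\,\tau}$ on the open set
\[
\{x\in X_\gamma:\ n\cdot x_v>n\cdot x_{v'}\text{ for all }v\in V_1,\ v'\in V_0\}.
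\]
\end{defn}

This is Bogoliubov's causality condition for a single graph. It holds for convergent Feynman integrals, and for the Bogoliubov--Parasiuk--Hepp subtraction with any choice of finite counterterms \cite{BS,He}. It is the defining property in the construction of Epstein and Glaser \cite{EG}, in which one isolates $\Gamma$ by giving each edge its own field. That construction also yields tempered distributions when masses vanish, since no vertex is integrated over (see \cite{Du}). From now on the $I_\gamma$ are renormalized amplitudes. No other property of them is used.

\begin{lem}\label{factor}
Let $\kappa$ be an oriented cut, $u\in X$, $n$ a frame and $\tau=\sg_n(u)$. Then $\widehat I^\kappa=\widehat I^{\kappa\tau}$ on an open cone containing $u$.
\end{lem}
\begin{proof}
Let $U$ be the open cone of those $x$ for which $n\cdot x_v>n\cdot x_{v'}$ whenever $n\cdot u_v>n\cdot u_{v'}$. Represent $u$ by a point of $\M^V$. For $a\in\R$ let $\tau_a$ be the oriented cut with height $1$ where $n\cdot u_v>a$ and height $0$ elsewhere. Then $\tau$ is a product of finitely many $\tau_a$. So it suffices to prove $\widehat I^\kappa=\widehat I^{\kappa\tau_a}$ on $U$, for all $\kappa$ and $a$.

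For $\psi\in C_c^\infty(U)$, formula \eqref{cutdef} gives
\[
\widehat I^\kappa[\psi]=\int\Big(\prod_i\widehat I_{\gamma_i}\Big)\Big[e^{-i\sum_{e\in E_\kappa}q_e\cdot x_e}\,\psi\Big]\prod_{e\in E_\kappa}d\mu_e^{\kappa_e}(q_e).
\]
Here the product over $i$ is the pullback of a tensor product under the surjection $X\to\prod_i X_{\gamma_i}$. The test function in brackets is supported in $U$. By Definition \ref{ren} we may therefore replace each $I_{\gamma_i}$ by its cut along $\tau_a$. The blocks of these cuts are exactly the blocks of $\kappa\tau_a$. Insert \eqref{cutdef} for each of them. The resulting multiple integral converges absolutely by Lemma \ref{proper} for $\kappa\tau_a$, and by Fubini's theorem it equals $\widehat I^{\kappa\tau_a}[\psi]$.
\end{proof}

\section{Landau singularities}
\subsection{Landau configurations}
\begin{defn}\label{landau}
A \emph{Landau configuration} at $p\in P$ is a point $u\in X$ for which there is $q\in\M^E$ with $\partial q=p$ such that every edge with $u_e\neq0$ is either
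\begin{itemize}
\item \emph{hard}: $\ell_e=0$ and $u_e=\alpha_eq_e$ with $\alpha_e>0$, or
\item \emph{soft}: $m_e=0$ and $q_e=0$.
\end{itemize}
These form a cone $\Lambda(p)$ containing $0$. The point $p$ is \emph{causal} if $u_e^2\ge0$ for all $u\in\Lambda(p)$ and all $e$. A vector $\eta\in P-\{0\}$ is \emph{admissible} at $p$ if $\lr\eta u>0$ for all $u\in\Lambda(p)-\{0\}$.
\end{defn}

Only soft edges can be spacelike. So if all masses are positive, \emph{every $p$ is causal}. We call $p$ \emph{exceptional} if $\sum_{v\in V'}p_v=0$ for some $\emptyset\ne V'\subsetneq V$.

\begin{lem}\label{adm}
Suppose $\Lambda(p)\ne\{0\}$. If $p$ is causal or not exceptional, then the vector with components $\eta_v=(p_v^0,0,\dots,0)$ is admissible. If all masses are positive, then $p$ itself is admissible.
\end{lem}
\begin{proof}
For $0\neq u\in\Lambda(p)$ we have
\[
\lr\eta u=\sum_{e\ \mathrm{hard}}\alpha_e(q_e^0)^2,\qquad \lr pu=\sum_{e\ \mathrm{hard}}\alpha_em_e^2 .
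\]
So we need only show that $u$ has a hard edge. Suppose it has none. Then the momenta sum to zero over each level set of $v\mapsto u_v$, so $p$ is exceptional. Moreover, applying any linear map of $\M$ to all $u_v$ gives another Landau configuration with the same $q$. Some such map makes an edge spacelike, so $p$ is not causal.
\end{proof}

For $q\in Q_\rho(p)$ define the linear space
\[
L_\rho(q)=\{x\in X:\ x_e=0\text{ if }e\notin E_\rho,\ \ x_e\in\R q_e\text{ if }e\in E_\rho\text{ and }q_e\ne0\}.
\]
If $0\ne q_e\in S_e^{\rho_e}$, then $n\cdot q_e$ has sign $\rho_e$ in every frame. Hence, for any frame $n$,
\begin{equation}\label{star}
x\in L_\rho(q)\ \text{ and }\ \sg_n(x)\le\rho\quad\Longrightarrow\quad x\in\Lambda(p).
\end{equation}

\subsection{The Landau fan}
In this subsection $p$ is causal. For $u\in\Lambda(p)$ the cut $\sg(u)=\sg_n(u)$ is then independent of $n$, and its cut edges are those with $u_e\ne0$. Put
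\[
\sigma_\kappa^\circ=\{u\in\Lambda(p):\sg(u)=\kappa\},\qquad \sigma_\rho=\bigcup_{\kappa\le\rho}\sigma_\kappa^\circ .
\]
We call $\kappa$ \emph{active} if $\sigma^\circ_\kappa\ne\emptyset$. The empty cut is active, with $\sigma_0=\{0\}$. If $\kappa$ is active then $Q_\kappa(p)\neq\emptyset$, since it contains the $q$ of Definition \ref{landau}.

\begin{lem}\label{rigid}
Let $w\in\sigma_\kappa^\circ$.

\noindent (i) If $Q_\kappa(p')\ne\emptyset$, then $\lr{p'-p}w\ge0$.

\noindent (ii) If $\kappa\le\rho$ and $q\in Q_\rho(p)$, then $w\in L_\rho(q)$.
\end{lem}
\begin{proof}
Definition \ref{landau} gives $\lr pw=\sum_em_e\sqrt{w_e^2}$. Let $q\in Q_\kappa(p')$. For $e\in E_\kappa$ the vectors $q_e$ and $w_e\neq0$ lie in the same closed half of the solid light cone. The reversed Cauchy--Schwarz inequality gives $q_e\cdot w_e\ge m_e\sqrt{w_e^2}$, with equality only if $q_e\in\R w_e$. Summing over $e$ proves (i). If $p'=p$, equality must hold for every $e\in E_\kappa$, and this proves (ii).
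\end{proof}

\begin{prop}\label{fan}
Let $\rho$ be active. For every $q\in Q_\rho(p)$ and every frame $n$,
\begin{equation}\label{cone}
\sigma_\rho=\{x\in L_\rho(q):\ \rho_e\,n\cdot x_e\ge0\text{ for all }e\in E_\rho\}.
\end{equation}
Thus $\sigma_\rho$ is a convex polyhedral cone. It spans $L_\rho(q)$, and its relatively open faces are the $\sigma_\kappa^\circ$ with $\kappa\le\rho$ active.
\end{prop}
\begin{proof}
The inclusion $\subseteq$ is Lemma \ref{rigid}(ii), and $\supseteq$ is \eqref{star}. All inequalities in \eqref{cone} are strict on the non-empty set $\sigma_\rho^\circ$, so the cone spans $L_\rho(q)$. Its relatively open faces are the non-empty sets obtained by prescribing which inequalities are equalities. These are the $\sigma^\circ_\kappa$.
\end{proof}

The cones $\sigma_\rho$, for $\rho$ active, form the \emph{Landau fan} at $p$. We put
\[
d(\rho)=\dim\sigma_\rho=\dim L_\rho(q).
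\]
For positive masses the $\alpha_e$ identify $L_\rho(q)$ with the space of linear relations among the gradients of the $\ell_e$, $e\in E_\rho$, in the loop momenta. So a physical singularity of the reduced graph in the sense of \cite{BK} gives an active cut, and a non-degenerate one has $d(\rho)=1$. The $\alpha_e$ make the reduced graph a metric graph, and passing to a face of $\sigma_\rho$ shrinks edges, as it does in Outer Space.

\section{Cutkosky's theorem}
\subsection{Analytic wave front sets}
For a distribution $A$ on $P$, let $\WF_pA\subseteq X-\{0\}$ be the fibre at $p$ of its analytic wave front set. The wave front set is closed and conic, and $\WF_pA$ is empty exactly when $A$ is real analytic near $p$. We use the following facts from \cite[\S\S8.4--8.5]{Ho}.
\begin{enumerate}
\item[(W1)] If $A$ is tempered and $\widehat A$ vanishes on an open cone containing $u$, then $u\notin\WF_pA$ for all $p$.
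\item[(W2)] If $(\xi_1,\xi_2)\in\WF_{(y_1,y_2)}(A_1\otimes A_2)$, then for each $j$ we have $y_j\in\supp A_j$ and $\xi_j\in\WF_{y_j}A_j\cup\{0\}$.
\item[(W3)] If a linear surjection $\pi$ is proper on $\supp A$ and $u\in\WF_p(\pi_*A)$, then $\pi^tu\in\WF_yA$ for some $y\in\pi^{-1}(p)$.
\item[(W4)] The pullback of $A$ by an analytic map is defined if the transposed differential kills no element of the wave front set. It commutes with taking boundary values. The wave front set of an analytic density on an analytic hypersurface lies in the conormal bundle.
\item[(W5)] Suppose that near $p$ the wave front set of $A$ lies in the dual of an open convex cone $K\subseteq P$. Then near $p$, $A$ is the boundary value of a function holomorphic for small imaginary parts in $K'$, where $K'$ is any open convex cone with $\overline{K'}\subseteq K\cup\{0\}$.
\end{enumerate}

\subsection{Singularities of cut amplitudes}
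\begin{lem}\label{wfcut}
Let $u\in\WF_pI^\kappa$, let $n$ be generic for $u$, and put $\rho=\kappa\,\sg_n(u)$. Then $u\in L_\rho(q)$ for some $q\in Q_\rho(p)$. In particular $\WF_pI\subseteq\Lambda(p)$.
\end{lem}
\begin{proof}
By Lemma \ref{factor} and (W1), $u\in\WF_pI^\rho$. Now $I^\rho$ is the push-forward of $\bigotimes_i I_{\gamma_i}\otimes\bigotimes_e\mu_e^{\rho_e}$ under the map $\pi$ of Lemma \ref{proper}. The component of $\pi^tu$ at a cut edge $e$ is $u_e$. By (W3) and (W2) there is a point $(p',q)$ over $p$ such that, for all $e\in E_\rho$,
\[
q_e\in S_e^{\rho_e},\qquad u_e\in\WF_{q_e}\mu_e^{\rho_e}\cup\{0\}.
\]
If $q_e\neq0$, the shell is an analytic hypersurface near $q_e$, and (W4) gives $u_e\in\R q_e$. Since $p'\in\partial(\M^{E-E_\rho})$, we can extend $q$ to an element of $Q_\rho(p)$. For $e\notin E_\rho$ we have $n\cdot u_e=0$, hence $u_e=0$. So $u\in L_\rho(q)$. For $\kappa=0$ the last assertion follows from \eqref{star}.
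\end{proof}

The proof uses no information about the singularities of the blocks $I_{\gamma_i}$. This is why uncut loops, their divergences and their behaviour at infinity play no role.

Let $\sL_p$ be the set of $u\in X$ for which there is $q$ with $\partial q=p$ such that each edge satisfies one of
\begin{equation}\label{alt}
u_e=0;\qquad m_e=0,\ q_e=0;\qquad \ell_e=0,\ u_e\in\R q_e .
\end{equation}
This is a semialgebraic family. The set $\sL_p$ contains $\Lambda(p)$, and by Lemma \ref{wfcut} it contains $\WF_pI^\kappa$ for every $\kappa$.

\begin{lem}\label{isotropy}
Let $Y\subseteq P$ be a semialgebraic analytic submanifold, or the image of a small interval under an analytic immersion. For all $p\in Y$ outside a subset of smaller dimension, $\sL_p$ is conormal to $Y$. The subset is semialgebraic in the first case and finite in the second.
\end{lem}
\begin{proof}
All sets involved are definable in the o-minimal structure $\R_{\rm an}$, and semialgebraic in the first case. Suppose the set of bad points has dimension $\dim Y$. We use definable choice and $C^1$ cell decomposition \cite{DM}. They give, on an open subset of $Y$, $C^1$ functions $q(p)$ and $u(p)$ as in the definition of $\sL_p$, with $u(p)$ not conormal, such that each edge satisfies one fixed alternative in \eqref{alt}. Each alternative implies $u_e\cdot dq_e=0$. Hence $\lr{dp}u=\sum_edq_e\cdot u_e=0$ on this open set, a contradiction.
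\end{proof}

\subsection{The cancellation}
For causal $p$ put
\[
J=\sum_{\kappa\ \mathrm{active\ at}\ p}(-1)^{d(\kappa)}I^\kappa=I-\sum_{\kappa\ne0\ \mathrm{active\ at}\ p}(-1)^{d(\kappa)-1}I^\kappa .
\]
The individual terms can be singular in directions whose Landau parameters have mixed signs. The next proposition, which is the main step, says that only the purely negative directions survive in $J$. It needs a form of the Brianchon--Gram relation.

Let $\chi$ be the Euler characteristic with compact supports on semialgebraic sets. It is additive, and equals $(-1)^d$ on a relatively open convex polyhedron of dimension $d$. If $\chi$ vanishes on every fibre of a semialgebraic map, then it vanishes on the source \cite[Ch.~4]{vdD}.

\begin{lem}\label{BG}
Let $\lambda_e$ be finitely many linear forms on a real vector space $L$. Let $u\in L$ and $T=\{e:\lambda_e(u)\le0\}$, and put
\[
W=\{x\in L:\ \lambda_e(x)>0\text{ for }e\in T,\ \ \lambda_e(x)\ge0\text{ for }e\notin T\}.
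\]
If $\lambda_e(u)>0$ for some $e$, then $\chi(W)=0$.
\end{lem}
\begin{proof}
Consider a line $\{x+tu\}$. Each $e\notin T$ imposes a closed lower bound on $t$, and there is at least one such $e$. Each $e\in T$ imposes an open upper bound, or a condition independent of $t$. So the line meets $W$ in the empty set or in an interval $[a,b)$ with $a$ finite and $b\le\infty$. Both have $\chi=0$. Now project $W$ to $L/\R u$.
\end{proof}

\begin{prop}\label{cancel}
If $p$ is causal, then $\WF_pJ\subseteq-\Lambda(p)$.
\end{prop}
\begin{proof}
Let $u\in\WF_pJ$. Choose $n$ generic for $u$ and put $\tau=\sg_n(u)$. By Lemma \ref{factor} and (W1), $u$ lies in the wave front set at $p$ of
\[
\sum_{\kappa\ \mathrm{active}}(-1)^{d(\kappa)}I^{\kappa\tau}=\sum_\rho c_\rho I^\rho,\qquad c_\rho=\sum_{\kappa\ \mathrm{active},\ \kappa\tau=\rho}(-1)^{d(\kappa)} .
\]
So there is a $\rho$ with $c_\rho\ne0$ and $u\in\WF_pI^\rho$. Since $\rho\tau=\rho$, Lemma \ref{wfcut} gives $q\in Q_\rho(p)$ with $u\in L:=L_\rho(q)$.

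We claim that $\rho$ is active. Choose an active $\kappa$ with $\kappa\tau=\rho$, and $w\in\sigma_\kappa^\circ$. By Lemma \ref{rigid}(ii), $w\in L$. For small $\varepsilon>0$ the vector $w+\varepsilon u\in L$ satisfies $\sg_n(w+\varepsilon u)=\kappa\tau=\rho$. By \eqref{star} it belongs to $\sigma_\rho^\circ$, which proves the claim.

By Proposition \ref{fan}, $\sigma_\rho$ is now the cone in $L$ on which the forms $\lambda_e(x)=\rho_e\,n\cdot x_e$, $e\in E_\rho$, are non-negative. Let $T$ and $W$ be as in Lemma \ref{BG}. We have $\tau_e=0$ for $e\notin E_\rho$. Therefore $\kappa\tau=\rho$ holds exactly when $\kappa\le\rho$ and $\lambda_e(u)>0$ for all $e\in E_\rho-E_\kappa$. Equivalently, $\kappa\le\rho$ and $T\subseteq E_\kappa$. The faces $\sigma_\kappa^\circ$ with this property partition $W$, so $c_\rho=\chi(W)$.

Since $c_\rho\ne0$, Lemma \ref{BG} shows that $\lambda_e(u)\le0$ for all $e\in E_\rho$. Thus $-u\in\sigma_\rho\subseteq\Lambda(p)$.
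\end{proof}

\subsection{The variation}
By an \emph{arc} through $p$ we mean a germ of a real analytic map $c:(\R,0)\to(P,p)$ with $c'(0)\neq0$.

\begin{defn}\label{var}
A distribution $A$ has \emph{variation $R$} along $c$ if $c^*A$ and $c^*R$ are defined, and for some $r>0$ there is a holomorphic function $f$ on the slit disc $\{|z|<r\}-[0,r)$ such that
\[
f(t+i0)=c^*A,\qquad f(t+i0)-f(t-i0)=c^*R
\]
as distributions on $(-r,r)$, both being real analytic for $t\ne0$. We write $\Var A=R$.
\end{defn}

So if we start at $c(t)$, $0<t<r$, and go once counterclockwise around $p$, the function $A$ continues to $A-R$. The definition also records poles, as terms of $R$ supported at $t=0$.

\begin{lem}\label{continue}
Let $A_+,A_-$ be linear combinations of cut amplitudes. Let $c$ be an arc through $p$ with $\pm\lr{c'(0)}u>0$ for all $u\in\WF_pA_\pm$. Then for small $r$:

\noindent (i) $c^*A_\pm$ is the boundary value of a function $f_\pm$ holomorphic for $|z|<r$, $\pm\operatorname{Im}z>0$, and $A_\pm$ is analytic near $c(t)$ for $0<|t|<r$.

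\noindent (ii) If $c(t)\notin\supp(A_+-A_-)$ for small $t<0$, then $\Var A_+=A_+-A_-$ along $c$.
\end{lem}
\begin{proof}
Put $\eta=c'(0)$. The wave front set is closed and conic. So there is an open convex cone $K\ni\eta$ such that, over a neighbourhood of $p$, the wave front set of $A_\pm$ lies in the dual of $\pm K$. By (W5), after shrinking $K$, $A_\pm$ is the boundary value of a function $F_\pm$ holomorphic for small imaginary parts in $\pm K$. Since $\operatorname{Im}c(z)=(\operatorname{Im}z)(\eta+O(|z|))$, the function $f_\pm=F_\pm\circ c$ is defined on a half disc. By (W4) its boundary value is $c^*A_\pm$.

By Lemma \ref{isotropy}, for small $t\ne0$ every $u\in\WF_{c(t)}A_\pm$ satisfies $\lr{c'(t)}u=0$. But $c'(t)\in K$ and $K$ is open, so no such $u$ exists. This proves (i). In case (ii), $f_+$ and $f_-$ have the same boundary values on $(-r,0)$. They glue to a holomorphic function on the slit disc.
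\end{proof}

\begin{thm}\label{main}
Let $I$ be a renormalized amplitude of $\Gamma$. Let $p\in P$ be any point if all masses are positive, and any causal point otherwise. Then admissible vectors exist at $p$, and along every arc through $p$ with admissible tangent
\[
\Var I=\sum_{\kappa\ne0\ \mathrm{active\ at}\ p}(-1)^{d(\kappa)-1}\,I^\kappa .
\]
\end{thm}
\begin{proof}
Admissible vectors exist by Lemma \ref{adm}. We apply Lemma \ref{continue} to $A_+=I$ and $A_-=J$. Its hypothesis on wave front sets holds by Lemma \ref{wfcut} and Proposition \ref{cancel}.

Let $\kappa\ne0$ be active and $w\in\sigma_\kappa^\circ$. For small $t<0$ we have
\[
\lr{c(t)-p}w=t\lr{c'(0)}w+O(t^2)<0 .
\]
By Lemmas \ref{rigid}(i) and \ref{proper}, $c(t)\notin\supp I^\kappa$. Hence $c(t)\notin\supp(I-J)$, and $\Var I=I-J$.
\end{proof}

\begin{remark}\label{internal}
The theorem applies on any analytic submanifold of $P$ which has an admissible tangent vector at $p$. For positive masses this includes every linear subspace, by the arc $c(t)=(1+t)p$ (the origin is not a threshold, by Lemma \ref{adm}). In particular we may put $p_v=0$ at vertices without external legs. Higher powers of propagators are obtained in this way by subdividing edges. The sum must be formed before restricting: it always has a restriction, whereas its terms need not (see \S\ref{chains}).
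\end{remark}

\section{Thresholds}
\subsection{Simple thresholds}
Let $H$ be the closure of $\{p:\sL_p\ne\{0\}\}$. All cut amplitudes are analytic off $H$. By Lemma \ref{isotropy} with $Y=P$, the semialgebraic set $H$ has codimension at least one. Stratify $H$ and apply the lemma to its strata of codimension one. We obtain a closed semialgebraic set $Z\subset P$ of codimension at least two with the following property. Near each $p\in H-Z$ the set $H$ is an analytic hypersurface, and $\sL_p$ lies in its conormal line. We add to $Z$ the exceptional momenta, which have codimension $D\geq2$.

\begin{cor}\label{simple}
Let $p\notin Z$. Either $\Lambda(p)=\{0\}$ and $I$ is analytic at $p$, or $\Lambda(p)$ is a single ray $\R_{\ge0}w$. In the second case suppose that no $w_e$ is spacelike, as is automatic for positive masses. Then along every arc with $\lr{c'(0)}w>0$,
\[
\Var I=I^\kappa,\qquad\kappa=\sg(w).
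\]
\end{cor}
\begin{proof}
The cone $\Lambda(p)\subseteq\sL_p$ lies in a line. By Lemma \ref{adm} it does not contain both $w$ and $-w$ for any $w\neq0$. Now apply Lemma \ref{wfcut} and Theorem \ref{main}.
\end{proof}

With massless edges, the hypothesis holds whenever the ends of each soft edge are joined by a chain of hard edges pointing to the future. This covers all thresholds with two blocks. It also covers triangle thresholds, whose three blocks are pairwise joined by hard edges, with any number of soft edges between the blocks.

To compare with \cite{BK} we check that a non-degenerate singularity does lie on a threshold hypersurface.

\begin{lem}\label{hyper}
Let all masses be positive, and let $w\in\sigma_\kappa^\circ$ at $p$ with $d(\kappa)=1$. Then there is an analytic hypersurface $Y$ through $p$ such that every point of $Y$ near $p$ has a Landau configuration close to $w$ with cut $\kappa$.
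\end{lem}
\begin{proof}
The space $X_\kappa=\{x:x_e=0\text{ for }e\notin E_\kappa\}$ is dual to $P/P^\kappa$. Near $w\in X_\kappa$ consider $s(x)=\sum_{e\in E_\kappa}m_e\sqrt{x_e^2}$. Its gradient is the class of $\partial q(x)$, where $q_e(x)=m_ex_e/\sqrt{x_e^2}$. So $x$ is a Landau configuration at every point of $P$ lying over $ds(x)$. The Hessian of $s$ is
\[
y\mapsto\sum_{e\in E_\kappa}\frac{m_e}{\sqrt{x_e^2}}\Big(y_e^2-\frac{(x_e\cdot y_e)^2}{x_e^2}\Big).
\]
It is negative semidefinite with kernel $\{y:y_e\in\R x_e\text{ for all }e\}$. This kernel always contains $x$, and at $x=w$ it has dimension $d(\kappa)=1$. Hence $ds$ has constant corank one near $w$. Let $Y$ be the preimage in $P$ of the image under $ds$ of a small neighbourhood of $w$.
\end{proof}

Thus if $p$ lies over a non-degenerate physical singularity of a reduced graph, Cutkosky's formula $\Var I=I^\kappa$ holds on the dense open subset $Y-Z$ of the threshold. At the points of $Y\cap Z$, Theorem \ref{main} supplies the correction terms.

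\subsection{Variation of cut amplitudes}
\begin{cor}\label{iterate}
Let all masses be positive, let $p\notin Z$, and let $\Lambda(p)=\R_{\ge0}w$ with $\sg(w)=\rho\neq0$. Let $\beta$ be an oriented cut with $\rho\not\le\beta$.

\noindent (i) If $\beta_e\rho_e\ge0$ for all $e$, then $\Var I^\beta=I^{\beta\rho}$ along every admissible arc.

\noindent (ii) Otherwise $I^\beta$ is analytic at $p$.
\end{cor}
\begin{proof}
At $p$ the wave front sets of all cut amplitudes lie in $\R w$. Suppose $\pm w\in\WF_pI^\beta$ and put $\rho'=\beta\,(\pm\rho)$. By Lemma \ref{wfcut}, $w\in L_{\rho'}(q)$ for some $q\in Q_{\rho'}(p)$. Therefore
\[
\sum_{e\in E_\rho}m_e\sqrt{w_e^2}=\lr pw=\sum_{e\in E_\rho}q_e\cdot w_e=\sum_{e\in E_\rho}\rho'_e\rho_e\,m_e\sqrt{w_e^2},
\]
which forces $\rho\le\rho'$. For the lower sign this means $\rho\le\beta$, which is excluded. For the upper sign it means that $\beta_e\rho_e\ge0$ for all $e$. This proves (ii), and shows that $\WF_pI^\beta\subseteq\R_{>0}w$ in case (i).

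By Lemma \ref{factor} and (W1), $\WF_p(I^\beta-I^{\beta\rho})\subseteq\R_{<0}w$. In case (i) we have $\rho\le\beta\rho$. So by Lemmas \ref{rigid}(i) and \ref{proper}, $I^{\beta\rho}$ vanishes at all $p'$ with $\lr{p'-p}w<0$. Now apply Lemma \ref{continue}.
\end{proof}

For $\beta<\rho$ we get $\Var I^\beta=I^\rho$. This is the relation between neighbouring entries in a row of the matrices $M_i^\Gamma$ of \cite{BK}, at thresholds reached with real momenta. Relations of this hierarchical kind, and of the Steinmann kind as in (ii), are known for convergent integrals with generic masses \cite{Ph,HMSV}.

\section{Examples}
In this section all numerators equal $1$.

\subsection{The massless bubble}
Take two massless edges between two vertices, with $D=4$. Let $k$ be the momentum through the graph and $s=k^2$. At a non-zero null $k$ the Landau fan is the ray through $k$, so the point is causal. The pinch is the whole segment $q_1=ak$, $q_2=(1-a)k$, $0\le a\le1$, with soft end points. Theorem \ref{main} gives, for $s>0$,
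\[
\Var I=(-2\pi i)^2\int\delta^+(q^2)\,\delta^+\big((k-q)^2\big)\,d^4q=-2\pi^3 .
\]
This agrees with $I=-i\pi^2\log(-s-i0)+\mathrm{const}$.

\subsection{Chains}\label{chains}
Join two identical massive bubbles at a vertex with zero external momentum. Write $b_\pm=b(s\pm i0)$ for one bubble and $C=b_+-b_-$ for its cut, so that $I=b_+^2$. At threshold the fan consists of the faces of a quadrant, and \eqref{formula} reads
\[
\Var I=Cb_++b_+C-C^2=b_+^2-b_-^2 .
\]
Each bubble has a non-degenerate physical singularity here. Yet the variation is neither one of the two single cuts nor their sum.

For a path of $k$ edges of the same positive mass, with zero momentum at the inner vertices, the fan consists of the faces of an orthant. We find
\[
J=\prod_{j=1}^k\Big(\frac1{\ell_j+i0}+2\pi i\,\delta(\ell_j)\Big)=\prod_{j=1}^k\frac1{\ell_j-i0}.
\]
Terms such as $\delta(\ell_1)/(\ell_2+i0)$ have no restriction to $\ell_1=\dots=\ell_k=\ell$. The sum $I-J$ restricts to $(\ell+i0)^{-k}-(\ell-i0)^{-k}$.

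\subsection{The box}
Take vertices $v_1,\dots,v_4$. Let the massive edges $1,2$ form a path $v_1\to v_2\to v_4$, and the massive edges $3,4$ a path $v_1\to v_3\to v_4$. Let $p=\partial q$ with $q_e=(m_e,0,\dots,0)$.

Any other flow over $p$ is $(q_1+k,q_2+k,q_3-k,q_4-k)$. If an edge $i\in\{1,2\}$ and an edge $j\in\{3,4\}$ are on shell, then $k^2+2m_ik^0=k^2-2m_jk^0=0$, so $k=0$. Cutting only the two edges of one path gives no Landau configuration, because the momentum at its middle vertex is below their threshold. So the fan consists of the faces of
\[
\{\alpha\in\R_{\geq0}^4:\ \alpha_1m_1+\alpha_2m_2=\alpha_3m_3+\alpha_4m_4\},
\]
which is a cone over a quadrilateral and is not simplicial. Labelling cuts by their edges, we obtain
\[
\Var I=I^{13}+I^{14}+I^{23}+I^{24}-I^{123}-I^{124}-I^{134}-I^{234}+I^{1234}.
\]

\subsection{The box with a massless diagonal}
Add to this box a massless edge $5$ from $v_2$ to $v_3$, with $D\ge3$. We show that the causality hypothesis cannot be removed, even at a simple threshold.

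\begin{prop}\label{fail}
This graph has a point $p\notin Z$ with $\Lambda(p)=\R_{\ge0}w$, where edges $1,\dots,4$ are hard and edge $5$ is soft and spacelike. Let $\kappa$ cut all five edges, with $\kappa_e=+1$ for $e\le4$ and either sign on edge $5$. For almost every admissible $\eta$, Cutkosky's formula fails along $c(t)=p+t\eta$: on no interval $0<t<r$ is $I-I^\kappa$ the continuation of $I$ around $p$.
\end{prop}
\begin{proof}
Place $v_1,\dots,v_4$ at
\[
(0,0,0),\quad(2,1,0),\quad(2,0,1),\quad(4,0,0),
\]
with any further coordinates zero. Edges $1,\dots,4$ are future timelike and satisfy exactly one linear relation, while edge $5$ is spacelike. Lemma \ref{hyper}, applied to the box, gives a hypersurface $Y$ whose points have Landau configurations close to this one. Setting $q_5=0$ makes them Landau configurations of the whole graph. Choose $p\in Y-Z$ near the base point, with configuration $w$. Then $H=Y$ near $p$, the conormal line is $\R w$, and $\Lambda(p)=\R_{\ge0}w$. Since $w_5$ is spacelike, $\kappa=\sg_n(w)$ for a suitable frame $n$.

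The blocks of $\kappa$ are single vertices. So $(-2\pi i)^{-5}I^\kappa$ is a positive measure with support $\partial\big(\prod_eS_e^{\kappa_e}\big)$. As $w_5$ is spacelike, there is $k\in S_5^{\kappa_5}$ with $k\cdot w_5<0$. Putting $q_5=\varepsilon k$ gives points of the support arbitrarily near $p$ on the side of $Y$ into which $-\eta$ points, for $\eta$ admissible. On that side, which is locally connected near $p$, $I^\kappa$ is analytic and not identically zero. Its zero set there has measure zero. Hence for almost every admissible $\eta$, $c^*I^\kappa$ vanishes on no interval $(-r,0)$.

By Lemma \ref{wfcut}, $\WF_pI\subseteq\R_{>0}w$. By Lemma \ref{factor} and (W1), $\WF_p(I-I^\kappa)\subseteq\R_{<0}w$. Lemma \ref{continue}(i) then gives $f_+$ on the upper half disc with boundary value $c^*I$, and $f_-$ on the lower half disc with boundary value $c^*(I-I^\kappa)$. Suppose $f_+$ continued across $(-r,0)$ to the lower half disc, with boundary value $c^*(I-I^\kappa)$ on $(0,r)$. By uniqueness this continuation would be $f_-$. Then $c^*I^\kappa=0$ on $(-r,0)$, a contradiction.
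\end{proof}

We do not know what replaces \eqref{formula} at points that are not causal.

\begin{thebibliography}{99}
\bibitem{BP} M. Berghoff, E. Panzer, \emph{Hierarchies in relative Picard--Lefschetz theory}, arXiv:2212.06661.
\bibitem{BK} S. Bloch, D. Kreimer, \emph{Cutkosky rules and Outer Space}, arXiv:1512.01705.
\bibitem{BOP} M. Bloxham, D. Olive, J. Polkinghorne, \emph{$S$-matrix singularity structure in the physical region I--III}, J. Math. Phys. 10 (1969).
\bibitem{BS} N. Bogoliubov, D. Shirkov, \emph{Introduction to the Theory of Quantized Fields}, 3rd ed., Wiley, 1980.
\bibitem{BHMSV} J. Bourjaily, H. Hannesdottir, A. McLeod, M. Schwartz, C. Vergu, \emph{Sequential discontinuities of Feynman integrals and the monodromy group}, arXiv:2007.13747.
\bibitem{ChS} C. Chandler, H. Stapp, \emph{Macroscopic causality conditions and properties of scattering amplitudes}, J. Math. Phys. 10 (1969), 826.
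\bibitem{CN} S. Coleman, R. Norton, \emph{Singularities in the physical region}, Nuovo Cimento 38 (1965), 438.
\bibitem{CoS} J. Coster, H. Stapp, \emph{Physical-region discontinuity equation}, J. Math. Phys. 11 (1970), 2743.
\bibitem{Cu} R. Cutkosky, \emph{Singularities and discontinuities of Feynman amplitudes}, J. Math. Phys. 1 (1960), 429.
\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.
\bibitem{DM} L. van den Dries, C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497.
\bibitem{Du} P. Duch, \emph{Weak adiabatic limit in quantum field theories with massless particles}, arXiv:1801.10147.
\bibitem{EG} H. Epstein, V. Glaser, \emph{The role of locality in perturbation theory}, Ann. Inst. H. Poincar\'e A 19 (1973), 211.
\bibitem{EGS} H. Epstein, V. Glaser, R. Stora, \emph{General properties of the $n$-point functions in local quantum field theory}, in: Structural Analysis of Collision Amplitudes, North-Holland, 1976.
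\bibitem{HMSV} H. Hannesdottir, A. McLeod, M. Schwartz, C. Vergu, \emph{Constraints on sequential discontinuities from the geometry of on-shell spaces}, arXiv:2211.07633.
\bibitem{HM} H. Hannesdottir, S. Mizera, \emph{What is the $i\varepsilon$ for the S-matrix?}, arXiv:2204.02988.
\bibitem{He} K. Hepp, \emph{Renormalization theory}, in: Statistical Mechanics and Quantum Field Theory (Les Houches 1970), Gordon and Breach, 1971.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
\bibitem{Ka} M. Kapranov, \emph{Landau singularities and convex geometry}, arXiv:2609.27508.
\bibitem{KS} T. Kawai, H. Stapp, \emph{Discontinuity formula and Sato's conjecture}, Publ. RIMS 12 Suppl. (1977), 155.
\bibitem{Mu} M. M\"uhlbauer, \emph{Cutkosky's theorem for massive one-loop Feynman integrals, Part 1}, arXiv:2206.08402.
\bibitem{No} W. Norledge, \emph{Species-theoretic foundations of perturbative quantum field theory}, arXiv:2009.09969.
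\bibitem{Ph} F. Pham, \emph{Singularit\'es des processus de diffusion multiple}, Ann. Inst. H. Poincar\'e A 6 (1967), 89.
\bibitem{SMJO} M. Sato, T. Miwa, M. Jimbo, T. Oshima, \emph{Holonomy structure of Landau singularities and Feynman integrals}, Publ. RIMS 12 Suppl. (1977), 387.
\bibitem{Ve} M. Veltman, \emph{Unitarity and causality in a renormalizable field theory with unstable particles}, Physica 29 (1963), 186.
\end{thebibliography}
\end{document}
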